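# Every Responsive Learning Algorithm in Games is Turing Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-agent learning draws on a growing catalogue of algorithms, many designed to repair the failure of earlier ones to reach equilibrium. Replicator dynamics and multiplicative weights are known to simulate Turing machines, but the proofs use the exact form of these rules and leave room for better designs. We show that the phenomenon does not depend on the design. Call a learner *responsive* if it moves little when its recent payoff differences are small, does not move far against a steady incentive, and eventually yields to one. The last property follows from a regret bound. The class includes mirror descent, optimistic and extragradient methods, momentum, AdaGrad, Adam and regret matching. We construct a single game in which all of these learners simulate a universal Turing machine, even when they use different algorithms and step sizes. Consequently, for every deterministic responsive algorithm, convergence of self-play to a Nash equilibrium is undecidable in finite two-team zero-sum games of a fixed size.

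## 1. Introduction

When several learning algorithms interact, as in adversarial training or automated markets, one usually hopes that they settle at an equilibrium of the underlying game. When an algorithm fails to do so, the usual remedy is to change it by adding optimism, momentum or adaptive step sizes. Impossibility theorems show that whole classes of dynamics must fail on some games (Hart and Mas-Colell, 2003; Milionis et al., 2022). One might still hope for an algorithm whose successes and failures can be told apart.

For particular algorithms this hope is known to be vain. Andrade, Frongillo and Piliouras (2022) proved that replicator dynamics on a matrix game is Turing complete. They asked about discrete time, and about whether other learning dynamics might be tractable. Hirota (2026) recently encoded halting as convergence to a strict equilibrium of a bimatrix game. His construction works from open sets of initial conditions, for both replicator dynamics and multiplicative weights update (MWU). Both works exploit the exponential form of the update, under which logarithms of probabilities add up payoffs exactly. Most algorithms have no such structure.

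In this work we show that no structure of this kind is needed. We assume three inequalities about how a learner with two actions reacts to small payoffs (Definition 1). They give only polynomial upper and lower bounds on its speed, and they say nothing about its internal state. We build a game in which any learners obeying them simulate a given machine (Theorem 1). For a universal machine, play converges to a Nash equilibrium if the machine halts. If it does not halt, the equilibrium gap exceeds a fixed constant in every round.

The game of Theorem 1 is a population game with polynomial payoffs. In self-play it can be replaced by a finite two-team zero-sum game or a polynomial min-max problem. For exponential weights, including optimistic MWU, it can be replaced by a matrix game (Proposition 4). Thus every deterministic responsive algorithm has an undecidable convergence problem (Corollary 1). Rules such as Q-learning with discounting are not responsive, but they too are Turing complete. So is every smooth rule without further memory that reacts to payoffs to first order at an interior rest point (Theorem 2).

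Our proof uses two classical ideas. Iterating a map by copying between gated registers goes back to Branicky (1995), and Graça, Campagnolo and Buescu (2008) implemented it robustly with polynomial differential equations. Bournez (2026) studies polynomial fields that compute both as flows and under Euler steps. Using rational functions to compare orders of magnitude is the basic device of tropical geometry (Viro, 2001). The new ingredient is a three-register scheme that needs no knowledge of the rule driving it. Its stages run on time scales so far apart that even a slow learner finishes one stage before a fast learner can disturb the data it needs.

## 2. Preliminaries

### 2.1. Polynomial Games

A *polynomial game* has $n$ learners with two actions each. Learner $i$ plays its first action with probability $x_i$. At the profile $x\in[0,1]^n$, its first action pays $P_i(x)$ more than its second, where $P_i$ is a polynomial. The *equilibrium gap* is
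$$\operatorname{gap}(x)=\max_i\,\max\{(1-x_i)P_i(x),\,-x_iP_i(x)\},$$
and $x$ is a *Nash equilibrium* when its gap is zero. In round $t=0,1,\dots$, learner $i$ observes $P_i(x(t))$ and then chooses $x_i(t+1)$.

If each $P_i$ is affine in every variable and does not involve $x_i$, this is an ordinary finite normal-form game. In general it is a population game (Sandholm, 2010), in which members of a population may be matched with each other. We return to finite games in §4.

### 2.2. Responsive Learning Algorithms

Consider one learner, with strategies $x_t\in[0,1]$ and observed payoff differences $u_t$. Fix an integer $p\ge1$ and a constant $C\ge1$. We measure the size of recent payoffs by
$$m_t=\max_{j\le t}\,e^{-(t-j)/C}|u_j|^{1/p}.$$

**Definition 1.** The learner is *$(p,C)$-responsive* if the following hold for $\sigma=\pm1$ and all $s<t$, provided that $x_j\in[\frac14,\frac34]$ and $m_j\le 1/C$ for all $j<t$.

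- **(R1)** $|x_t-x_{t-1}|\le Cm_{t-1}$.
- **(R2)** If $\sigma u_j\ge0$ for $s\le j<t$, then $\sigma(x_t-x_s)\ge-C\max_{s\le j<t}m_j$.
- **(R3)** If $\sigma u_j\ge\delta>0$ for $s\le j<t$, then $t\le C(s+1)^p\delta^{-p}$.

Condition (R1) is stability. Condition (R2) limits motion against a steady incentive. Condition (R3) says that a steady incentive drives the strategy out of $[\frac14,\frac34]$ in polynomial time. Nothing is required once the learner has approached a pure strategy or seen a large payoff.

**Proposition 1.** *In each of the following cases a learner is $(p,C)$-responsive for some $C$. Here $K$ is a constant and $u_j=0$ for $j<0$. The conditions are needed only while the proviso of Definition 1 holds.*

*(a) There is a sequence $\xi_t$ with $|x_t-\xi_t|\le K|u_{t-1}|$ and $\xi_{t+1}=\xi_t+\eta_tu_t$. The rates $\eta_t\in[0,K]$ may be chosen in any way subject to $\sum_{s\le j<t}\eta_j\ge(t^{1/p}-s^{1/p})/K-K$.*

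*(b) For some $\lambda\in(0,1)$, and with $n_t=\sum_{j\ge0}\lambda^j|u_{t-j}|$,*
$$\ell(x_{t+1})-\ell(x_t)=\sum_{j\ge0}\alpha_ju_{t-j}+O(n_t^2+\lambda^tn_t).$$
*Here $|\alpha_j|\le K\lambda^j$, $\sum_j\alpha_j>0$, and $\ell$ is increasing and bi-Lipschitz on $[\frac18,\frac78]$.*

*(c) $x_{t+1}=\Phi(x_t,u_t)$, where $\Phi$ is continuous and semialgebraic and $\Phi(x,u)-x$ has the sign of $u$. In this case $p$ depends on $\Phi$.*

*(d) The learner satisfies (R1) and (R2), and its regret after $t$ rounds is at most $Kt^{1-1/p}$.*

The proof is in Appendix A. Case (a) with $p=2$ contains:

- MWU, online gradient descent and mirror descent, with step sizes anywhere between order $t^{-1/2}$ and any constant;
- the optimistic, extragradient and alternating versions of these;
- AdaGrad with a positive initial accumulator;
- regret matching (Hart and Mas-Colell, 2000) and regret matching$^+$, with positive initial regrets.

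Case (b) contains follow-the-regularized-leader with a fixed smooth regularizer, heavy-ball and Nesterov momentum with fixed coefficients, and Adam.

### 2.3. Counter Machines

A *counter machine* $M$ has finitely many states and finitely many counters $c_j\in\mathbb N$. In state $q$ it tests the counter $c_{j(q)}$ and takes the *branch* $\beta=(q,0)$ or $\beta=(q,+)$, according to whether that counter is zero. The branch specifies the next state and a change $\chi_j(\beta)\in\{-1,0,1\}$ to each counter. Only a counter that has just tested positive may be decremented.

The input $\nu$ is placed in the first counter, and the other counters start at zero. We write $\kappa_0,\kappa_1,\dots$ for the resulting configurations. A halting state repeats forever and changes nothing. There is a counter machine that computes a universal partial recursive function (Minsky, 1967). We also mark some of the states as *lit*; these will control the equilibrium gap.

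Our games contain three *blocks* of $d$ learners each, indexed modulo 3. We describe strategies by their offsets from a rational *center* $x^*\in[\frac38,\frac58]^n$, and write $v^i(t)\in\mathbb R^d$ for the offsets of block $i$. Each configuration $\kappa$ will be assigned an explicit open set $O_\kappa\subset\mathbb R^d$, and these sets will be pairwise disjoint.

**Definition 2.** Play *simulates* $M$ on input $\nu$ if there are times $0=T_2<T_3<\cdots$ such that
$$v^{k-1}(t)\in O_{\kappa_{k-1}}\quad\text{and}\quad v^k(t)\in O_{\kappa_k}\qquad\text{whenever }T_k\le t\le T_{k+1}.$$
We call the interval $[T_k,T_{k+1}]$ *stage $k$*.

This implies simulation in the reachability sense of Andrade et al. (2022). Let $U_c$ be the open set of profiles at which at least two blocks represent halting configurations with output $c$. At every time two of the three blocks are correct, so play reaches $U_c$ if and only if $M$ halts with output $c$.

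## 3. Turing Complete Play for Responsive Learners

We first encode the machine as a rational map that tolerates constant-factor errors (§3.1). We then show that responsive learners can iterate this map (§3.2), and finally connect the computation to equilibrium (§3.3). Throughout, fix $M$ and $p$, and put $Q=64p^3$.

### 3.1. A Rational Map that Runs the Machine

A block has a *clock* $a$, a coordinate $r_q$ for each state, a coordinate $z_j$ for each counter, and a *switch* $b$. The *code* of the configuration $(q,c)$ at scale $a$ is given by
$$r_q=a,\qquad r_{q'}=a^5\ \ (q'\ne q),\qquad z_j=a^{1+4^{-c_j}},$$
with $b=1/32$ if $q$ is lit and $b=a$ otherwise. Let $O_{(q,c)}$ be the set of positive vectors with $a<1$ such that
$$r_q>a^3>r_{q'}\ \ (q'\neq q),\qquad \tfrac12<4^{c_j}\,\frac{\log(a/z_j)}{\log(1/a)}<2\ \ \text{for all }j.$$

For each branch $\beta$, define a map $G_\beta$ by:

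- $a\mapsto a^Q$;
- $r_q\mapsto a^Q$ if $q$ is the next state under $\beta$, and $r_q\mapsto a^{5Q}$ otherwise;
- $z_j\mapsto a^Q(z_j/a)^{4^{-\chi_j(\beta)}Q}$;
- $b\mapsto1/32$ if the next state is lit, and $b\mapsto a^Q$ otherwise.

The correct branch sends the code of a configuration at scale $a$ to the code of its successor at scale $a^Q$. To select that branch, put
$$\omega_{(q,0)}=r_qa,\qquad\omega_{(q,+)}=r_q\,(z_{j(q)}/a)^2,\qquad F=\frac{\sum_\beta\omega_\beta^{28Q}G_\beta}{\sum_\beta\omega_\beta^{28Q}}.$$
After clearing powers of $a$, each coordinate of $F$ has the form $F_j=N_j/D_j$, where $N_j$ and $D_j$ are nonzero polynomials with nonnegative rational coefficients.

For positive vectors let $\mathrm d(w,w')=\max_j|\log(w_j/w'_j)|$. Since the coefficients are nonnegative, $F$ is $L$-Lipschitz for $\mathrm d$, with $L=\max_j(\deg N_j+\deg D_j)$. A *pseudo-orbit* is a finite or infinite sequence with $\mathrm d(w^{k+1},F(w^k))\le1$. Given $\epsilon\in(0,1)$, write $\epsilon_k=\epsilon^{Q^k}$ for all integers $k$.

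**Proposition 2.** *Let $\epsilon$ be sufficiently small in terms of $M$ and $p$, with $\log(1/\epsilon)\ge500\cdot4^\nu$. Consider any pseudo-orbit that starts within distance 1 of the code of $\kappa_0$ at scale $\epsilon$. For every $k$:*

*(i) The clock of $w^k$ lies in $[\epsilon_k^{3/2},\epsilon_k^{2/3}]$, and all coordinates of $w^k$ lie in $[\epsilon_k^7,\frac1{10}]$.*

*(ii) Every point within distance $\frac1{10}$ of $w^k$ lies in $O_{\kappa_k}$.*

*(iii) All coordinates of $w^k$ are at most $\epsilon_k^{2/3}$, except that $b\ge1/90$ when $\kappa_k$ is lit.*

The proof is a direct error estimate and is given in Appendix B.

### 3.2. Iterating the Map by Learning

The next lemma isolates what we need from (R2) and (R3).

**Lemma 1.** *Consider a responsive learner for which the proviso of Definition 1 holds before time $t$. Suppose that $m_j\le\mu$ for $s\le j<t$, and that during these rounds $u_j\le0$ whenever $x_j\ge\rho$. Then*
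$$x_t\le\max(x_s,\rho)+2C\mu.$$
*If in fact $u_j\le-\delta$ whenever $x_j\ge\rho$, and $t>C(s+1)^p\delta^{-p}$, then $x_t\le\rho+2C\mu$. The mirror statements hold for lower bounds.*

*Proof.* Suppose $x_j<\rho$ for some $j\in[s,t)$, and take the last such $j$. Then (R1) gives $x_{j+1}\le\rho+C\mu$, and (R2) gives $x_t\le x_{j+1}+C\mu$. If there is no such $j$, then (R2) gives $x_t\le x_s+C\mu$. Under the additional hypotheses, (R3) excludes this second case. ∎

Let $a^i$ denote the clock of block $i$. We give learner $j$ of block $i$ the payoff difference
$$u^i_j=(a^{i+1})^J\,\big(N_j(v^{i-1})-D_j(v^{i-1})\,v^i_j\big).\tag{1}$$
Thus each block is drawn toward its *target* $F(v^{i-1})$, with a strength set by the clock of the next block. We fix
$$\Theta=8\max_j\deg D_j+1,\qquad J=\max\{36pQ^4,\ Q^2(\Theta+10)\},\qquad\tau=\frac1{40L},$$
and use the schedule $T_2=0$ and $T_{k+1}=\lceil\epsilon_k^{-J/(4p)}\rceil$ for $k\ge2$.

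**Proposition 3.** *Let $\epsilon$ be as in Proposition 2, and also sufficiently small in terms of $C$. Suppose the learners are $(p,C)$-responsive and the blocks start at points $w^0,w^1,w^2$. Assume that $w^0$ is within distance 1 of the code of $\kappa_0$ at scale $\epsilon$, and that*
$$\mathrm d(w^1,F(w^0))\le\tau,\qquad \mathrm d(w^2,F(w^1))\le\tau.$$
*Then these points extend to a pseudo-orbit such that, throughout each stage $k\ge2$:*

- *blocks $k-1$ and $k$ are within distance $\frac1{10}$ of $w^{k-1}$ and $w^k$ respectively;*
- *each coordinate of block $k+1$ lies between the corresponding coordinates of $w^{k-2}$ and $F(w^k)$, up to a factor $e^{\pm1/10}$.*

*The conclusion persists if, whenever these bounds hold in stage $k$, the observed payoffs differ from (1) by at most $\epsilon_{k+1}^{3J}$. Responsiveness is needed only for as long as the bounds have held.*

*Proof.* In stage $k$, block $k-1$ will be frozen, block $k$ will be held at its target, and block $k+1$ will move to its target. Below, $K$ denotes constants independent of $k$ and $\epsilon$. All inequalities are asserted for small $\epsilon$, uniformly in $k$.

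Put $w^k=v^k(T_k)$ for $k\ge2$. We show by induction on $k$ that $w^0,\dots,w^k$ is a pseudo-orbit, and that at time $T_k$
$$\mathrm d(v^{k-2},w^{k-2})\le3\tau,\qquad\mathrm d(v^{k-1},w^{k-1})\le2\tau,\qquad\mathrm d(w^k,F(v^{k-1}))\le\tau.\tag{2}$$
This holds for $k=2$. Within stage $k$, we show by induction on $t$ that:

- (a) $\mathrm d(v^{k-1}(t),v^{k-1}(T_k))\le\tau/(8L)$;
- (b) $\mathrm d(v^k(t),w^k)\le2\tau$;
- (c) block $k+1$ satisfies the bound in the statement.

These hold at $t=T_k$, and together with (2) they imply the proposition. Assume that they hold before time $t$. The point $F(w^k)$ continues the pseudo-orbit, so Proposition 2 applies to it with index $k+1$.

*Step 1: sizes.* Before time $t$ in this stage, all coordinates lie in $[\epsilon_{k+1}^8,\frac18]$. Hence the strategies lie in $[\frac14,\frac34]$, and $D_j\ge\epsilon_{k+1}^\Theta$. The clocks satisfy
$$\epsilon_{k+1}^2\le a^i\le\epsilon_{k-2}^{1/2}\ \ \text{for all }i,\qquad a^{k-1}\ge\epsilon_{k-1}^2,\qquad a^k\le\epsilon_k^{1/2}.$$
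So the payoffs in this stage and the previous one are at most $K\epsilon_{k-3}^{J/2}$ in absolute value.

Put $\mu_k=\epsilon_{k-3}^{J/(4p)}$. Any older payoffs are at most 1 in absolute value and are at least $T_k/2\ge1/(2\mu_k)$ rounds old. Since $e^{-1/(2C\mu_k)}\le\mu_k$, we obtain
$$m_j\le\mu_k\le\epsilon_{k+1}^9\qquad(T_k\le j<t).$$
In particular, the proviso of Definition 1 holds. Moreover, moving a coordinate by $K\mu_k$ changes its logarithm by at most $K\epsilon_{k+1}$. We call such a change *negligible*.

*Step 2: freezing.* Suppose that $a^{i+1}\le\epsilon_k^{1/2}$ during an interval $[s,t)$ in this stage. The payoffs of block $i$ are then at most $K\epsilon_k^{J/2}$ in absolute value, so
$$m_j\le e^{-(j-s)/C}\mu_k+K\epsilon_k^{J/(2p)}\qquad(s\le j<t).$$
By (R1), the total movement of each of its learners is at most
$$K\mu_k+KT_{k+1}\epsilon_k^{J/(2p)}\le K\mu_k,$$
which is negligible. This applies to block $k-1$ with $s=T_k$, and proves (a) at time $t$.

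*Step 3: tracking.* Consider a learner in block $k$ or $k+1$. Suppose that during $[s,t)$ its target stays within a factor $e^{\pm\theta}$ of a number $\phi\ge\epsilon_{k+1}^8$, where $\theta\le\frac1{10}$. Consider the interval
$$I=[e^{-\theta-\tau/4}\phi,\ e^{\theta+\tau/4}\phi].$$
When the learner's offset is not in the interior of $I$, it differs from the target by at least $\epsilon_{k+1}^9$. The payoff (1) then points toward $I$, and its size is at least $(a^{i+1})^J\epsilon_{k+1}^{\Theta+9}$.

For block $k$, this size is at least $\epsilon_{k+1}^{2J+\Theta+9}$, which exceeds the permitted perturbation. For block $k+1$ the relevant clock is $a^{k+2}=a^{k-1}\ge\epsilon_{k-1}^2$. By the choice of $J$, the size is then at least $2\delta$, where
$$\delta=\epsilon_k^{3J/Q},$$
and it remains at least $\delta$ after perturbation.

Lemma 1 now gives two conclusions, each up to a negligible error. First, the offset at time $t$ lies in the smallest interval containing $I$ and the offset at time $s$. Second, for block $k+1$, the offset lies in $I$ itself if $t>C(s+1)^p\delta^{-p}$.

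*Step 4: the bounds at time $t$.* By (a) and (2), the target of block $k$ stays within distance $9\tau/8$ of $w^k$. Step 3 with $s=T_k$ proves (b). By (b), the target of block $k+1$ stays within distance $2L\tau=1/20$ of $F(w^k)$. That block began the stage within distance $3\tau\le3/40$ of $w^{k-2}$, so Step 3 proves (c). The induction on $t$ is complete.

*Step 5: the end of the stage.* Put $T'=\lceil\delta^{-3p}\rceil$. We have $T_k+1\le1/\delta$, and $Q=64p^3$, so
$$C(T_k+1)^p\delta^{-p}<T',\qquad C(T'+1)^p\delta^{-p}<\delta^{-5p^2}=\epsilon_k^{-15p^2J/Q}\le T_{k+1}.$$
By the first inequality and Step 3, block $k+1$ is within distance $\frac1{10}$ of $F(w^k)$ throughout $[T',T_{k+1}]$. Hence $w^{k+1}$ continues the pseudo-orbit, and $a^{k+1}\le\epsilon_k^{1/2}$ on this interval.

Step 2 therefore freezes block $k$ on $[T',T_{k+1}]$. So the target of block $k+1$ stays within distance $\tau/8$ of $F(v^k(T'))$. By the second inequality and Step 3, $w^{k+1}$ is within distance $\tau/2$ of that point, and thus within distance $\tau$ of $F(v^k(T_{k+1}))$. Together with (a) and (b), this proves (2) for $k+1$. ∎

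### 3.3. Responsive Learning is Turing Complete

**Theorem 1.** *For every $p$ and every counter machine $M$, there is a polynomial game with rational coefficients and the following property. For every $C$ there are a constant $\gamma>0$ and a computable map $\nu\mapsto B_\nu$ to nonempty open rational boxes of profiles such that, whenever all learners are $(p,C)$-responsive and $x(0)\in B_\nu$:*

*(i) Play simulates $M$ on input $\nu$.*

*(ii) The gap is at least $\gamma$ throughout every stage $k$ for which $\kappa_k$ is lit.*

*(iii) If only finitely many $\kappa_k$ are lit, play converges to a Nash equilibrium.*

*Proof.* We use the three blocks with payoffs (1), and add three learners that do not affect them. Two of these will circle without reaching equilibrium while a switch is on. The third fixes the size of their payoffs.

The third learner has offset $\vartheta$ and payoff difference zero. By (R1), it never moves. The first two have offsets $y_1/64$ and $y_2/64$. Writing $b^0,b^1,b^2$ for the switches of the three blocks, we give them the payoff differences
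$$\vartheta\,(b^0+b^1+b^2)^{JQ^2}\,g(y),\qquad g(y)=(16-\|y\|_2^2)\,y+(-y_2,y_1).$$
Choose a rational $\vartheta_*\in(0,\frac1{16})$ so small that the following holds. If $\vartheta<2\vartheta_*$, the switches lie in $[0,\frac18]$, and $\|y\|_\infty\le6$ at all times so far, then these two learners have $64Cm_t\le\frac14$.

Given $\nu$, take $\epsilon=2^{-4^\nu H}$, where the integer $H$ is large in terms of $M$, $p$ and $C$. The code $w$ of $\kappa_0$ at this scale is rational. Any three points within distance $\tau/(2L)$ of $w$, $F(w)$ and $F(F(w))$ satisfy the hypotheses of Proposition 3. Let $B_\nu$ be a rational box of such starting points, on which also $2<\|y\|_\infty<5$ and $\vartheta_*<\vartheta<2\vartheta_*$. Propositions 2 and 3 give (i). They also show that the switches always lie in $(0,\frac18]$.

We claim that $\frac32\le\|y\|_\infty\le6$ at all times. For the upper bound, note that $g_1<0$ when $5\le y_1\le6$ and $|y_2|\le6$, and similarly on the other three sides. Lemma 1 and induction on time give $\|y\|_\infty\le\frac{11}2$.

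For the lower bound at time $t$, let $s\le t$ be the last time with $\|y\|_\infty\ge2$. We may assume that $s<t$ and, by symmetry, that $y_1(s)\ge2$. Then $y_1(s+1)\ge\frac74$ by (R1). From time $s+1$ to time $t$ we have $y\in(-2,2)^2$, and there $g_1\ge8y_1-2>0$ whenever $y_1\ge1$. By (R2) and induction, $y_1\ge\frac32$ up to time $t$. This proves the claim.

Since $\|g(y)\|_2\ge\|y\|_2\ge\frac32$, some coordinate of $g$ has absolute value at least 1. If $\kappa_k$ is lit, the switch of block $k$ is at least $1/100$ throughout stage $k$. As all strategies lie in $[\frac14,\frac34]$, we obtain (ii) with
$$\gamma=\tfrac14\vartheta_*100^{-JQ^2}.$$

Finally, suppose that only finitely many configurations are lit. In all late stages $k$, every coordinate of every block is at most $\epsilon_{k-2}^{1/2}$, so the blocks converge to zero. The payoffs of the two circling learners are then at most $K\epsilon_k^{J/2}$ in absolute value. Since
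$$\sum_kT_{k+1}\epsilon_k^{J/(2p)}<\infty,$$
their values $m_t$ are summable, and they converge by (R1). At the limit all clocks and switches vanish, so every payoff difference is zero. This proves (iii). ∎

Two features of the proof will be useful. First, all payoffs may be multiplied by a fixed positive constant, at the cost of changing $\gamma$ and $B_\nu$. Second, no constant depends on the center $x^*$, and all offsets are at most $\frac18$ in absolute value. We may therefore choose the center, depending on $\nu$, so that $B_\nu$ contains the uniform profile. The input is then stored in the payoffs, and each algorithm starts from its usual initialization.

## 4. Undecidable Phenomena in Finite Games

### 4.1. From Populations to Players

In *self-play*, designated groups of players run the same deterministic algorithm from the same initial state. If they receive the same payoffs, they continue to act identically. This is also how the single-population dynamic of Andrade et al. (2022) arises from a two-player game.

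A *two-team zero-sum game* has two teams. Every member of one team receives a common payoff, and every member of the other receives its negative. By *exponential weights* we mean any rule that updates log-weights by a fixed linear combination of past payoff vectors, such as MWU or optimistic MWU.

**Proposition 4.** *Play in a polynomial game $P$ is reproduced exactly by each of the following:*

*(a) self-play in a two-player zero-sum game on $[0,1]^n\times[0,1]^n$ with a polynomial payoff, where each coordinate is updated from its partial derivative;*

*(b) self-play in a finite two-team zero-sum game with two actions per player;*

*(c) self-play in a symmetric matrix game, provided that all learners use the same exponential weights rule and start at fully mixed strategies.*

*In (b) the gap is unchanged, and in (c) it is multiplied by a factor between 1 and a constant. The sizes of these games depend only on $n$ and the degree of $P$.*

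*Proof.* (a) Let
$$V(x,x')=\sum_i(x_i-x_i')\,P_i\big((x+x')/2\big),$$
to be maximized over $x$ and minimized over $x'$. On the diagonal $x=x'$ we have $V=0$ and $\partial_{x_i}V=-\partial_{x'_i}V=P_i(x)$. Both copies of coordinate $i$ therefore observe $P_i(x)$, and play stays on the diagonal.

(b) Let $\Delta\geq 1$ bound the degree of $V$ and of every $P_i$. Replace each variable by a group of $\Delta$ variables. Replace its $k$th power by the $k$th elementary symmetric polynomial of the group, divided by $\binom\Delta k$. This gives the *polar form* $\hat V$ (Ramshaw, 1989), which is affine in each variable. When the variables in each group agree, $\hat V$ equals $V$, and its partial derivatives are those of $V$ divided by $\Delta$.

Give the teams the payoffs $\Delta\hat V$ and $-\Delta\hat V$. On the diagonal, all $2\Delta$ copies of learner $i$ have expected payoff zero and payoff difference $P_i(x)$. They thus observe identical payoff vectors, and they continue to agree.

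(c) Use the action set $\{0,1\}^{n\Delta}$ and the matrix
$$A_{\alpha\alpha'}=\sum_{i,k}\alpha_{i,k}\hat P_i(\alpha'),$$
where $\hat P_i$ is the polar form of $P_i$. Against the product distribution with marginals $x_i$, action $\alpha$ earns $\sum_{i,k}\alpha_{i,k}P_i(x)$. These payoffs are additive, so exponential weights preserves product distributions and updates each marginal by its two-action rule. The gain from a best response is the sum of the gains in the $n\Delta$ coordinates. ∎

Antisymmetric payoffs like the one in (a) are familiar from hardness results for symmetric min-max problems (Anagnostides et al., 2025).

### 4.2. Implications for Equilibrium Convergence

**Corollary 1.** *Let $\mathcal A$ be a deterministic responsive algorithm for two actions that starts at the uniform strategy. There are $n$ and $\gamma>0$ such that the following hold for self-play of $\mathcal A$ in two-team zero-sum games with $n$ players, two actions each, and rational payoffs in $[-1,1]$.*

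*(i) No algorithm can distinguish the games in which play converges to a Nash equilibrium from those in which the gap is at least $\gamma$ in every round.*

*(ii) No computable function of the game bounds, for all convergent games, the first round in which the gap is below $\gamma$.*

*(iii) Convergence to a Nash equilibrium is $\Sigma^0_2$-hard. In particular, it remains undecidable given an oracle for the halting problem.*

*If $\mathcal A$ is a responsive exponential weights rule, the same holds for symmetric matrix games of a fixed size.*

*Proof.* Apply Theorem 1 with the uniform starting profile and suitably scaled payoffs, and then apply Proposition 4.

For (i), take a universal machine with every non-halting state lit. Play converges to a Nash equilibrium if the machine halts. Otherwise the gap is always at least $\gamma$. For (ii), the same game keeps its gap at least $\gamma$ for at least $k-2$ rounds when the machine runs for $k$ steps. A computable bound would therefore bound halting times.

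For (iii), take a machine that enumerates the $\nu$th computably enumerable set and visits a lit state once for each new element. Play converges to a Nash equilibrium exactly when the set is finite, and finiteness is $\Sigma^0_2$-complete (Soare, 1987). A single machine can perform both tasks according to the parity of its input, so one value of $n$ suffices. ∎

The number of players depends only on $p$. Hence a single value of $n$ serves all the algorithms named after Proposition 1.

**Corollary 2.** *A deterministic algorithm that starts at the uniform strategy cannot have all four of the following properties: regret $O(t^{1-1/p})$, stability (R1), the incentive condition (R2), and a decidable convergence problem in finite games.*

*Proof.* Combine Proposition 1(d) with Corollary 1. ∎

## 5. Learning Rules that Forget

Rules that discount the past drift toward a default strategy when payoff differences vanish, so they violate (R1). However, apart from the switches, our computation takes place in a shrinking neighborhood of the center. The payoffs can cancel the drift there to as high an order as we need.

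**Theorem 2.** *Consider a rule $x_{t+1}=\Phi(x_t,u_t)$. Suppose that $\Phi$ is $C^\infty$ near a point $(\bar x,\bar u)$ with*
$$0<\bar x<1,\qquad \Phi(\bar x,\bar u)=\bar x,\qquad \partial_u\Phi(\bar x,\bar u)\ne0.$$
*For every counter machine $M$ there is a polynomial game, centered at $(\bar x,\dots,\bar x)$, in which learners using this rule simulate $M$ on every input from an open box of initial profiles. The game depends on $\Phi$ only through finitely many derivatives at $(\bar x,\bar u)$.*

*Proof.* By the implicit function theorem there is a smooth function $\psi$ with $\psi(\bar x)=\bar u$ and $\Phi(x,\psi(x))=x$ near $\bar x$. Let $\sigma$ be the sign of $\partial_u\Phi(\bar x,\bar u)$, and put $\tilde u_t=\sigma(u_t-\psi(x_t))$. Near $(\bar x,\bar u)$, the mean value theorem gives $x_{t+1}-x_t=\eta_t\tilde u_t$, with $\eta_t$ between two positive constants. After translating $\bar x$ to $\frac12$, the learner is thus responsive to $\tilde u$ with $p=1$, for as long as it remains in this neighborhood.

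Delete the switch from each block; no other coordinate depends on it. Give each learner $\sigma$ times the payoff (1), plus the Taylor polynomial of $\psi$ of degree $8JQ^3$ evaluated at its own strategy. By Proposition 2(iii), all offsets in stage $k$ are at most $\epsilon_{k-2}^{1/2}$ while the bounds of Proposition 3 hold. So the learners remain in the neighborhood, and $\tilde u$ differs from (1) by at most
$$K\epsilon_{k-2}^{4JQ^3}=K\epsilon_{k+1}^{4J}\le\epsilon_{k+1}^{3J}.$$
Proposition 3 therefore applies. ∎

For example, Q-learning with discounting follows
$$\operatorname{logit}x_{t+1}=(1-\alpha)\operatorname{logit}x_t+\eta u_t.$$
It satisfies the hypotheses at $(\frac12,0)$, and the resulting game is rational when $\alpha$ and $\eta$ are. Proposition 4(b) again converts the game into a finite one.

## 6. Conclusion

We have shown that Turing completeness of learning in games follows from three weak inequalities on a learner's behavior. Optimism, momentum and adaptive step sizes all preserve these inequalities, so none of them makes convergence decidable. The search for tractable settings must therefore restrict the games or give up responsiveness.

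The construction has limits. Its games are large, and its running time is doubly exponential in the number of simulated steps. Definition 1 does not cover restarts, follow-the-regularized-leader with a growing regularizer, or feedback from sampled actions. We obtain two-player normal-form games only for exponential weights.

Moreover, Theorem 1 holds on open sets and for unrelated learners, whereas our finite games rely on exact self-play. There is an obstacle to removing this symmetry. In a finite game a player's payoff difference does not depend on its own strategy, so continuous-time regularized learning preserves a volume in the interior (Flokas et al., 2020), while our scheme contracts. Whether a comparably general theorem holds robustly in bimatrix games, presumably by using the boundary of the simplex, remains open.

## A. Proof of Proposition 1

Under the proviso we have $|u_j|\le|u_j|^{1/p}\le m_j\le1$ and $|u_{j-1}|\le e\,m_j$. Implicit constants below do not depend on $C$, which is chosen last.

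*(a)* We have
$$x_t-x_s=\sum_{s\le j<t}\eta_ju_j+O(|u_{s-1}|+|u_{t-1}|),$$
which gives (R1) and (R2). If $\sigma u_j\ge\delta$ on $[s,t)$, then $\delta\sum_j\eta_j\le1+2K$. Hence $t^{1/p}\le s^{1/p}+O(1/\delta)$, which gives (R3).

*(b)* For large $C$ we have $n_t=O(m_t)$. So a single step stays in $[\frac18,\frac78]$, and (R1) follows. Put $\alpha=\sum_j\alpha_j$ and $\mu=\max_{s\le j<t}m_j$. Summation by parts gives
$$\sum_{s\le i<t}\sum_j\alpha_ju_{i-j}=\alpha\sum_{s\le i<t}u_i+O(\mu).$$
Also $\sum_{s\le i<t}n_i=O(\mu+\sum_{s\le i<t}|u_i|)$. The remainder terms therefore sum to $O(\mu+\mu\sum_{s\le i<t}|u_i|)$. If $\sigma u_i\ge0$ throughout and $C$ is large, we obtain
$$\sigma\big(\ell(x_t)-\ell(x_s)\big)\ge\frac\alpha2\sum_{s\le i<t}|u_i|-O(\mu).$$
This gives (R2) and (R3).

*(c)* The Łojasiewicz inequality states that if continuous semialgebraic functions $f,h$ on a compact semialgebraic set satisfy $f^{-1}(0)\subseteq h^{-1}(0)$, then $|h|^p\le K|f|$ for some $p$ and $K$ (Bochnak et al., 1998, §2.6). Applying it in both directions on $[\frac14,\frac34]\times[-1,1]$ gives
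$$|u|^p/K\le|\Phi(x,u)-x|\le K|u|^{1/p}.$$
All three conditions follow.

*(d)* Suppose $u_j\ge\delta$ on $[s,t)$; the other sign is symmetric. The regret against the first action is
$$\sum_{j<t}(1-x_j)u_j\ge\frac{(t-s)\delta}4-s.$$
Hence $t\delta/4\le2s+Kt^{1-1/p}$, and so $t\le\max\{16s/\delta,\ (8K/\delta)^p\}$. ∎

We also check the examples.

- **Mirror descent.** With a smooth regularizer of positive curvature, the update is $\ell(x_{t+1})=\ell(x_t)+h_tu_t$ for a function $\ell$ as in (b). This is case (a) by the mean value theorem. For the optimistic and extragradient versions, $\xi_t$ is the base iterate.
- **AdaGrad.** The rate is a constant divided by $(G_0+\sum_{j\le t}u_j^2)^{1/2}$ with $G_0>0$, so it lies between orders $t^{-1/2}$ and 1.
- **Regret matching.** The regret vector $R$ changes by $((1-x)u,\,-xu)$, which is orthogonal to $R$. Its entries stay positive under the proviso, so their sum $S_t$ lies between a positive constant and $O(\sqrt{t+1})$. Moreover, $x_{t+1}-x_t=(x_t^2+(1-x_t)^2)\,u_t/S_{t+1}$. Regret matching$^+$ coincides with regret matching here.
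- **Adam.** The denominator is its positive stabilizing constant plus $O(n_t)$, and its bias correction is $1+O(\lambda^t)$. This is case (b).

## B. Proof of Proposition 2

Put $\Lambda_k=\log(1/\epsilon_k)=Q^k\Lambda_0$. Let $c_j\le\nu+k$ be the counters in $\kappa_k$. For the point $w^k$, define
$$A_k=\frac{\log(1/a)}{\Lambda_k},\qquad Z_{k,j}=\frac{4^{c_j}\log(a/z_j)}{\Lambda_k},\qquad R_{k,q}=\frac{\log(1/r_q)}{\Lambda_k}.$$
We prove by induction on $k$ that
$$|A_k-1|,\ |Z_{k,j}-1|\ \le\ \sum_{i\le k}\frac{4^{\nu+i+1}}{\Lambda_i}\le\frac1{100},$$
and that $R_{k,q}$ is within $0.06$ of 1 for the current state and within $0.06$ of 5 for every other state. The last displayed inequality uses $Q\ge64$ and $\Lambda_0\ge500\cdot4^\nu$. The case $k=0$ follows from the assumption on $w^0$.

Suppose the claim holds for $k$, and write each weight $\omega_\beta$ as a power of $\epsilon_k$. The correct branch $\beta^*$ has exponent at most $2.07$, while the branches of other states have exponent at least $4.94$.

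It remains to compare the two branches of the current state, that is, to compare $a$ with $(z_{j(q)}/a)^2$. The first has exponent in $[0.99,1.01]$. The second has exponent at least $1.98$ if the counter is zero, and at most $0.505$ otherwise. Thus
$$\omega_\beta/\omega_{\beta^*}\le\epsilon_k^{1/4}\qquad(\beta\ne\beta^*).$$

After raising to the power $28Q$, these ratios are at most $\epsilon_{k+1}^7$. Every coordinate of every $G_\beta(w^k)$ lies in $[\epsilon_{k+1}^6,1]$. For small $\epsilon$ it follows that $\mathrm d(F(w^k),G_{\beta^*}(w^k))\le0.01$, and hence
$$\mathrm d(w^{k+1},G_{\beta^*}(w^k))\le1.01.$$

The map $G_{\beta^*}$ preserves the normalized quantities $A$ and $Z$ exactly. The error therefore changes each of them by at most $2.02\cdot4^{\nu+k+1}/\Lambda_{k+1}$. Likewise, $R_{k+1,q}$ is within $1.01/\Lambda_{k+1}$ of $A_k$ for the new state, and of $5A_k$ for the other states. This completes the induction.

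The switch of $w^k$ is within a factor $e^{\pm1.01}$ of $1/32$ if $\kappa_k$ is lit, so it lies in $[\frac1{90},\frac1{10}]$. Otherwise it is within a constant factor of the clock. Statements (i) and (iii) follow. For (ii), moving a distance $\frac1{10}$ changes $\log(a/z_j)$ by at most $\frac15$, whereas $4^{-c_j}\Lambda_k\ge500$. The inequalities defining $O_{\kappa_k}$ therefore continue to hold. ∎
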